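\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mysection}[1]{\section{#1}\setcounter{equation}{0}}
\def\pf{{\textit{Proof :} }}
\def\qed{\hfill{Q.E.D.}\smallskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nb}{\overline{\nabla}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Korn's Constant near a Ball]{Korn's Constant of Star-Shaped Domains\\ Close to a Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korn's constant of a ball in $\R^3$ is $56/13$. We prove that every other
domain which is star-shaped about its barycenter, and whose boundary lies in a
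sufficiently thin spherical shell, has a larger constant. No regularity of the
boundary is assumed. The excess controls the square of the distance to the
ball, and this exponent is optimal. In particular, the ball is a strict local
minimizer among convex bodies for the Hausdorff distance.
\end{abstract}

\maketitle

\mysection{Introduction}
Korn's inequality is the basic coercivity estimate of linear elasticity (see
\cite{Fr,Ho}). For a bounded domain $\Omega\subset\R^3$, its best constant
$K(\Omega)$ is the smallest $K\le\infty$ such that
\begin{equation}\label{korn}
\min_{A^T=-A}\int_\Omega|\nabla u-A|^2\le K\int_\Omega|\sym\nabla u|^2
\qquad\hbox{for all } u\in H^1(\Omega,\R^3).
\end{equation}
It depends only on the shape of $\Omega$, and not on its size or position.

Following the estimates of Bernstein and Toupin \cite{BT}, Payne and Weinberger
\cite{PW} showed that $K=56/13$ for a ball. The question whether the ball has
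the smallest constant goes back to their work (see the survey \cite{Ho}). For
simply connected plane domains, the identities of Horgan and Payne \cite{HP}
relate $K$ to the constants of Friedrichs and of Babu\v{s}ka--Aziz, and the
disk is a minimizer. For the Bogovski\u{\i} constant, rigidity and stability of
the ball are proved in \cite{Wh}. For Korn's constant in three dimensions, we
know of no published comparison of the ball with all nearby domains, even
smooth ones.

Here we answer the local form of the question for star-shaped domains (see
Theorem \ref{main}), and hence for convex bodies. We do not settle its global
form in either class. There are two difficulties. The extremal fields of the
ball form a space of dimension seven, and on average they are worse test fields
for a nearby domain than for the ball (see (\ref{direct})), so that they have
to be corrected. Moreover, no derivative of the boundary is under control, so
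that the problem cannot be pulled back to the ball.

In Section \ref{bo}, an integral identity reduces the problem on the ball to
the spectral resolution of a boundary operator. This recovers the value found
in \cite{PW}. In Section \ref{cp} we compute how a deformation of the boundary
couples the extremal fields to the other eigenfields of that operator, and we
use this to build the corrections. They have one more derivative than the
deformation. For this reason they can be extended to be constant along rays
across the whole shell which contains the boundary, and inequality (\ref{est})
follows in Section \ref{lb}. The normalization of the domain is the one used by
Fuglede \cite{Fu} for the isoperimetric problem.

Lastly, Section \ref{oe} shows that the exponent in (\ref{est}) cannot be
lowered.

\mysection{The boundary operator of the ball}\label{bo}
Let $B$ be the unit ball, $S$ its boundary and $\nu$ the outward normal. All
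volume and surface integrals are divided by $4\pi$, so that $\int_S1=1$ and
$\int_B1=1/3$. We write $\|\cdot\|$ for the norm of $L^2(S)$, and
$\nabla u=(\partial_ju_i)_{ij}$. Throughout the paper,
$$t=\frac{28}{15}.$$
For a matrix $G$ and vector fields $u,v$, set
\begin{gather*}
Q(G)=|\sym G|^2-\frac{13}{43}|\skw G|^2=\frac{15}{43}\Big(|G|^2+t\tr G^2\Big),\\
\sigma(u)=\frac{15}{43}\Big(\nabla u+t\,\nabla u^T\Big),\qquad
E_\Omega(u,v)=\int_\Omega\sigma(u):\nabla v .
\end{gather*}
The form $E_\Omega$ is symmetric, and
$E_\Omega(u):=E_\Omega(u,u)=\int_\Omega Q(\nabla u)$. The minimum in
(\ref{korn}) is attained at the mean value of $\skw\nabla u$, and
$|\skw\nabla u|^2=\frac12|\curl u|^2$. Therefore the quantity
\begin{equation}\label{F}
F_\Omega(u)=E_\Omega(u)+\frac{13}{86}\,
\Big|\int_\Omega\curl u\,\Big|^2\Big/\int_\Omega1
\end{equation}
satisfies
\begin{equation}\label{FK}
\frac{43}{13}F_\Omega(u)=\frac{56}{13}\int_\Omega|\sym\nabla u|^2
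-\min_{A^T=-A}\int_\Omega|\nabla u-A|^2 .
\end{equation}

Since $\tr(\nabla u)^2-(\dv u)^2$ is the divergence of
$(\nabla u)u-(\dv u)u$, we have the classical identity
\begin{equation}\label{ii}
\frac{43}{15}E_B(u)=\int_B\Big(|\nabla u|^2+t(\dv u)^2\Big)+t\int_Su\cdot Tu .
\end{equation}
Here $Tu=(\nabla u)^T\nu-(\dv u)\nu$ involves only tangential derivatives of
$u$. In particular, $E_B$ is coercive on $H^1_0$. Hence every boundary field of
class $H^{1/2}$ has a unique extension to $B$ which solves
\begin{equation}\label{lame}
\frac{43}{15}\dv\sigma(u)=\Delta u+t\,\nabla\dv u=0 ,
\end{equation}
and this extension is bounded from $H^{1/2}(S)$ to $H^1(B)$. On $S$ one has
\begin{equation}\label{trac}
\begin{split}
Tu&=\nabla(x\cdot u)-u-(\dv u)x,\\
\sigma(u)\nu&=\frac{15}{43}\Big(\partial_ru+t\,Tu+t(\dv u)\nu\Big).
\end{split}
\end{equation}

Let $\HH_k$ be the space of homogeneous harmonic polynomials of degree $k$,
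identified with their restrictions to $S$. For $p\in\HH_k$, consider the fields
$$X_p=\nabla p,\qquad Y_p=x\times\nabla p,\qquad
Z_p=|x|^2\nabla p-(2k+1)\,p\,x .$$
They are harmonic and homogeneous, of degrees $k-1$, $k$ and $k+1$. Their
restrictions to $S$ are the vector spherical harmonics. These give an
orthogonal decomposition of $L^2(S,\R^3)$, and
$$\|X_p\|^2=k(2k+1)\|p\|^2,\qquad\|Z_p\|^2=(k+1)(2k+1)\|p\|^2 .$$
The fields $X_p$ and $Y_p$ are divergence free, so they solve (\ref{lame}).
Define
$$V_p=Z_p+c_k(|x|^2-1)\nabla p,\qquad c_k=\frac{14(k+1)(2k+3)}{58k+15}.$$

\begin{prop}\label{dtn}
For $p\in\HH_k$, the field $V_p$ solves (\ref{lame}), and on $S$
$$\sigma(X_p)\nu=(k-1)X_p,\qquad\sigma(Y_p)\nu=\frac{15k-28}{43}\,Y_p,\qquad
\sigma(V_p)\nu=\mu_kZ_p,$$
where
$$\mu_k=\frac{(k-3)(2k-5)}{58k+15}.$$
\end{prop}
\pf We have
$$x\cdot Z_p=-(k+1)|x|^2p,\qquad\dv Z_p=-(k+1)(2k+3)p .$$
Also $x\cdot X_p=kp$ and $x\cdot Y_p=0$. By (\ref{trac}), the operator $T$ acts
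on $X_p$, $Y_p$, $Z_p$ as multiplication by $k-1$, $-1$, $-(k+2)$. This gives
the first two formulas. Next,
\begin{gather*}
\Delta V_p=2(2k+1)c_k\nabla p,\\
t\dv V_p=t\Big(2kc_k-(k+1)(2k+3)\Big)p=-2(2k+1)c_k\,p ,
\end{gather*}
by the choice of $c_k$. Hence $V_p$ solves (\ref{lame}). On $S$ we have
$V_p=Z_p$ and $\partial_rV_p=(k+1)Z_p+2c_k\nabla p$. Therefore
$$\frac{43}{15}\,\sigma(V_p)\nu=\Big(k+1-t(k+2)+2c_k\Big)Z_p
=\frac{43\,(2k^2-11k+15)}{15\,(58k+15)}\,Z_p .$$
\qed

It follows that the fields $X_p,Y_p,V_p$ belonging to different types or
degrees are orthogonal for $E_B$, and that
\begin{equation}\label{ak}
E_B(V_p)=a_k\|p\|^2,\qquad a_k=\frac{(k+1)(2k+1)(k-3)(2k-5)}{58k+15}.
\end{equation}
For $p\in\HH_3$ we write
$$U_p=V_p=\frac{11}{3}|x|^2\nabla p-\frac83\nabla p-7p\,x .$$
Since $\mu_3=0$, these fields satisfy
\begin{equation}\label{null}
\sigma(U_p)\nu=0\ \hbox{ on } S,\qquad
E_B(U_p,v)=0\ \hbox{ for all } v\in H^1(B,\R^3).
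\end{equation}
A direct computation gives
\begin{equation}\label{curl}
\curl U_p=\frac{43}{3}\,x\times\nabla p .
\end{equation}

\begin{cor}\label{gap}
There exist $c,C>0$ such that every $v\in H^1(B,\R^3)$ with $\int_B\curl v=0$
can be written as $v=U_p+w$, with $p\in\HH_3$ and
$$E_B(v)\ge c\int_B|\nabla w|^2,\qquad\int_B|\nabla U_p|^2\le C\int_B|\nabla v|^2.$$
In particular, $K(B)=56/13$.
\end{cor}
\pf The condition $\int_B\curl v=\int_S\nu\times v=0$ says that $v|_S$ has no
component $Y_q$ with $q\in\HH_1$. After subtracting a constant, it has no
component $X_q$ with $q\in\HH_1$ either. Let $Z_p$, with $p\in\HH_3$, be its
component of type $Z$ and degree $3$. The bound on $U_p$ follows from the trace
theorem.

On all the remaining components, the eigenvalues of Proposition \ref{dtn} are
bounded below by a positive multiple of $k+1$. Write $w=v-U_p=w_1+w_0$, where
$w_1$ solves (\ref{lame}) and $w_0\in H^1_0$. Then (\ref{null}) and (\ref{ii})
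give
$$E_B(v)=E_B(w_1)+E_B(w_0)\ge c'\,\|w_1\|_{H^{1/2}(S)}^2
+\frac{15}{43}\int_B|\nabla w_0|^2 ,$$
which proves the lower bound. By (\ref{FK}), we get $K(B)\le56/13$. Equality
holds because $F_B(U_p)=0$.\qed

\mysection{Deformations of the Boundary}\label{cp}
Denote by $\nb$ and $\overline\Delta$ the Levi-Civita connection and the
(nonpositive) Laplacian of $S$, and let $e_1,e_2$ be a local orthonormal frame.
For $w:S\to\R^3$, let $Dw=\sum_j\partial_{e_j}w\otimes e_j$ be its tangential
derivative.

\begin{lemma}\label{coupling}
For $h\in\HH_l$, $p\in\HH_3$ and $q\in\HH_k$, one has
\begin{equation}\label{theta0}
\int_Sh\;\sigma(U_p):DZ_q=\Theta(l,k)\int_Shpq ,
\end{equation}
where, with $\Gamma=\frac12\big(12+k(k+1)-l(l+1)\big)$,
\begin{equation}\label{theta}
\Theta(l,k)=\Gamma(\Gamma-1)+4(k+1)(k+5)-\frac{13}{3}(k+2)\,\Gamma .
\end{equation}
\end{lemma}
\pf On $S$ we have $Z_q=\nb q-(k+1)q\,\nu$. Thus
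\begin{equation}\label{DZ}
\partial_{e_j}Z_q=\Big(\nb^2q-(k+1)q\Big)e_j-(k+2)(\partial_{e_j}q)\,\nu .
\end{equation}
Let $G=\nabla U_p$. The vectors $Ge_j$ are given by (\ref{DZ}) with $q=p$ and
$k=3$. The condition $\sigma(U_p)\nu=0$ implies
$e_j\cdot G\nu=-t\,\nu\cdot Ge_j=5t\,\partial_{e_j}p$. Since
$\frac{15}{43}(1+t)=1$ and $5(t-1)=\frac{13}{3}$, it follows that
$$\sigma(U_p)e_j=\Big(\nb^2p-4p\Big)e_j+\frac{13}{3}(\partial_{e_j}p)\,\nu .$$
Using $\overline\Delta p=-12p$ and $\overline\Delta q=-k(k+1)q$, we obtain
$$\sigma(U_p):DZ_q=\nb^2p:\nb^2q+4(k+1)(k+5)\,pq
-\frac{13}{3}(k+2)\,\nb p\cdot\nb q .$$
Now multiply by $h$ the product rule and Bochner's formula,
\begin{eqnarray*}
\overline\Delta(pq)&=&2\,\nb p\cdot\nb q-\big(12+k(k+1)\big)pq,\\
\overline\Delta(\nb p\cdot\nb q)&=&2\,\nb^2p:\nb^2q
+\big(2-12-k(k+1)\big)\nb p\cdot\nb q ,
\end{eqnarray*}
and integrate. This yields
$$\int_Sh\,\nb p\cdot\nb q=\Gamma\int_Shpq,\qquad
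\int_Sh\,\nb^2p:\nb^2q=\Gamma(\Gamma-1)\int_Shpq ,$$
and (\ref{theta0}) follows.\qed

From now on $p_1,\dots,p_7$ is an orthonormal basis of $\HH_3$ in $L^2(S)$, and
$U_i=U_{p_i}$. For any quantity $f_i$ depending on $i$, we write
$\langle f_i\rangle=\frac17\sum_{i=1}^7f_i$.

The function $\langle Q(\nabla U_i)\rangle$ is invariant under rotations. Since
$\nabla U_i$ is the sum of a linear and a cubic term, this function has the
form $\alpha r^2+\beta r^4+\gamma r^6$, with $r=|x|$. Three conditions
determine the coefficients.
\begin{itemize}
\item The linear term is the symmetric matrix $-\frac83\nabla^2p_i$, and
$\|\nabla^2p_i\|^2=21\cdot10$. So $\alpha=4480/3$.
\item By (\ref{null}), $Q(\nabla U_i)=\sigma(U_i):DZ_{p_i}$ on $S$. As
$\Theta(0,3)=132+128-260=0$, Lemma \ref{coupling} gives
$\alpha+\beta+\gamma=0$.
\item Since $E_B(U_i)=0$, we have $\alpha/5+\beta/7+\gamma/9=0$.
\end{itemize}
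Hence $\langle Q(\nabla U_i)\rangle=\frac{896}{3}(5r^2-14r^4+9r^6)$, and for
all $R>0$
\begin{equation}\label{prim}
\int_0^R\langle Q(\nabla U_i)\rangle\,r^2\,dr=\frac{896}{3}\,R^5(1-R^2)^2 .
\end{equation}

Let $\Pi_k$ be the orthogonal projection of $L^2(S)$ onto $\HH_k$, and $P_k$
the Legendre polynomial. By the addition theorem, $\Pi_k$ has the kernel
$(2k+1)P_k(x\cdot y)$, and $\langle p_i(x)p_i(y)\rangle=P_3(x\cdot y)$. The
Funk--Hecke formula then shows that, for $h\in\HH_l$ and $h'\in\HH_{l'}$,
\begin{equation}\label{fh}
\Big\langle\int_S\Pi_k(hp_i)\,\Pi_k(h'p_i)\Big\rangle=g(l,k)\int_Shh',
\end{equation}
where
$$g(l,k)=\frac{2k+1}{2}\int_{-1}^1P_3P_kP_l\,ds .$$
In particular, the left side of (\ref{fh}) vanishes if $l\ne l'$.

To each $l\ge2$ we attach a single degree $k(l)$, namely
$$k(2)=3,\qquad k(3)=2,\qquad k(l)=l-3\quad\hbox{for } l\ge4 .$$
We put $\Theta_l=\Theta(l,k(l))$ and $g_l=g(l,k(l))$.

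\begin{lemma}\label{numbers}
There is $c>0$ such that, for all $l\ge2$,
$$g_l\ge\frac4{21},\qquad\Theta_l\ge c\,l^2,\qquad
\Theta_l^2\ge8400\,a_{k(l)} .$$
\end{lemma}
\pf We use Adams' formula \cite{Ad}. If $a+b+c=2m$ and $a,b,c\le m$, then
$$\frac12\int_{-1}^1P_aP_bP_c\,ds=\frac{N_{m-a}N_{m-b}N_{m-c}}{(2m+1)N_m},
\qquad N_j=\binom{2j}{j}.$$
For $(a,b,c)=(3,3,2)$ the value is $4/105$. So $g_2=4/15$ and $g_3=4/21$. For
$l=k+3$ with $k\ge1$, it gives
$$g_l=\frac52\cdot\frac{k+1}{2k+3}\cdot\frac{k+2}{2k+5}\cdot\frac{k+3}{2k+7}.$$
This increases with $k$, and equals $4/21$ at $k=1$.

In (\ref{theta}) we have $\Gamma=9$ for $l=2$, $\Gamma=3$ for $l=3$, and
$\Gamma=-3k$ for $l=k+3$. Therefore
$$\Theta_2=5,\qquad\Theta_3=38,\qquad\Theta_{k+3}=(2k+1)(13k+20)\quad(k\ge1),$$
which gives the second inequality. For the third one, note that $a_1=36/73$,
$a_2=15/131$ and $a_3=0$. The cases $l=2$ and $l=6$ are thus trivial, and
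$$\frac{\Theta_4^2}{a_1}=\frac{99^2\cdot73}{36}>19000,\qquad
\frac{\Theta_5^2}{a_2}>\frac{\Theta_3^2}{a_2}=\frac{38^2\cdot131}{15}>12000 .$$
Finally, for $k\ge4$,
$$\frac{\Theta_{k+3}^2}{a_k}=
\frac{(2k+1)(13k+20)^2(58k+15)}{(k+1)(k-3)(2k-5)}
>\frac{169k^2\cdot58k}{2k^2}=4901\,k .$$
\qed

Let now $h\in L^2(S)$, and write $h_l=\Pi_lh$. We define the corrections by
\begin{equation}\label{corr}
w_i=-\sum_{l\ge2}\frac{8400}{\Theta_l}\,Z_{q_{l,i}}\Big|_S,\qquad
q_{l,i}=\Pi_{k(l)}(h_lp_i),
\end{equation}
and we denote by $\widehat w_i$ the solution of (\ref{lame}) in $B$ with
boundary value $w_i$.

\begin{prop}\label{gain}
There is an absolute constant $C$ such that
\begin{equation}\label{H1}
\|w_i\|_{H^1(S)}\le C\|h\| .
\end{equation}
Moreover $\int_S\nu\times w_i=0$, and
\begin{equation}\label{gainineq}
\Big\langle2\int_Sh\;\sigma(U_i):Dw_i+E_B(\widehat w_i)\Big\rangle
\le-1600\sum_{l\ge2}\|h_l\|^2 .
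\end{equation}
\end{prop}
\pf For $q\in\HH_k$, the components of $Z_q$ belong to $\HH_{k+1}$. Hence
$\|Z_q\|_{H^1(S)}\le C(k+1)^2\|q\|$, and the fields $Z_q$ of different degrees
are orthogonal in $H^1(S)$. Furthermore $\|q_{l,i}\|\le\sqrt7\,\|h_l\|$, and
each $k$ occurs as $k(l)$ for at most two values of $l$. So (\ref{H1}) follows
from $\Theta_l\ge c\,l^2$. The field $w_i$ has no component of type $Y$, which
gives $\int_S\nu\times w_i=0$.

By (\ref{H1}), both terms in (\ref{gainineq}) are continuous in $h\in L^2(S)$,
and may be expanded in spherical harmonics. Lemma \ref{coupling} and (\ref{fh})
give
$$\Big\langle\int_Sh\;\sigma(U_i):Dw_i\Big\rangle
=-8400\sum_{l\ge2}g_l\|h_l\|^2 .$$
In the same way, (\ref{ak}), (\ref{fh}) and Lemma \ref{numbers} give
$$\langle E_B(\widehat w_i)\rangle
=\sum_{l\ge2}\frac{8400^2\,a_{k(l)}}{\Theta_l^2}\,g_l\|h_l\|^2
\le8400\sum_{l\ge2}g_l\|h_l\|^2 .$$
The left side of (\ref{gainineq}) is therefore at most
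$-8400\sum_{l\ge2}g_l\|h_l\|^2$, and $8400\,g_l\ge1600$.\qed

\mysection{Lower Bounds for Korn's Constant}\label{lb}
In this section $\Omega$ is an open set which is star-shaped about the origin,
\begin{equation}\label{star}
\Omega=\Big\{r\omega\;:\;\omega\in S,\ \ 0\le r<1+h(\omega)\Big\},\qquad
|h|\le\delta\le\frac12 .
\end{equation}
The function $h$ is lower semicontinuous, and we assume nothing more about its
regularity. All constants in the $O$-terms below are absolute.

Suppose that $\Omega$ has the same volume as $B$ and has its barycenter at the
origin. Then $\int_S(1+h)^3=1$ and $\int_S(1+h)^4\,\omega=0$. As in \cite{Fu},
this gives $\|h_0+h_1\|\le C\|h\|^2\le C\delta\|h\|$, and so
\begin{equation}\label{low}
\sum_{l\ge2}\|h_l\|^2\ge(1-C\delta^2)\|h\|^2 .
\end{equation}

Let $w_i$ be the fields (\ref{corr}), and put $\rho=1-\delta$. Define
$$W_i(x)=\begin{cases}\widehat w_i(x/\rho)&\hbox{if }|x|\le\rho,\\
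w_i(x/|x|)&\hbox{if }\rho\le|x|\le1+\delta.\end{cases}$$
By (\ref{H1}), $W_i$ is of class $H^1$ in the ball of radius $1+\delta$. In the
shell $\rho\le r\le1+\delta$ we have $\nabla W_i=r^{-1}Dw_i$. Our test fields
are
$$u_i=U_i+W_i ,$$
and we estimate in turn the terms of $F_\Omega(u_i)$.

First, (\ref{prim}) gives
\begin{equation}\label{direct}
\langle E_\Omega(U_i)\rangle=\frac{896}{3}\int_S(1+h)^5(2+h)^2h^2
=\Big(\frac{3584}{3}+O(\delta)\Big)\|h\|^2 .
\end{equation}

Next, $E_B(U_i,W_i)=0$ by (\ref{null}), and $\Omega$ differs from $B$ only
inside the shell. Since $\sigma(U_i)$ is a polynomial, we get
\begin{eqnarray}
E_\Omega(U_i,W_i)&=&\int_S\int_1^{1+h(\omega)}
\sigma(U_i)(r\omega):Dw_i(\omega)\;r\,dr\nonumber\\
&=&\int_Sh\;\sigma(U_i):Dw_i+O\Big(\int_Sh^2|Dw_i|\Big)\nonumber\\
&=&\int_Sh\;\sigma(U_i):Dw_i+O\big(\delta\|h\|^2\big),\label{cross}
\end{eqnarray}
where the last step uses (\ref{H1}). Splitting $\Omega$ at $|x|=\rho$ and
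rescaling, we also find
\begin{equation}\label{self}
E_\Omega(W_i)=\rho\,E_B(\widehat w_i)+O\big(\delta\|Dw_i\|^2\big)
=E_B(\widehat w_i)+O\big(\delta\|h\|^2\big).
\end{equation}

It remains to estimate the mean rotation. The integral of $\curl W_i$ over
$\{|x|<\rho\}$ is $\rho^2\int_S\nu\times w_i=0$. Its integral over the rest of
$\Omega$ is $O(\delta\|h\|)$. Together with (\ref{curl}), this yields
$$\int_\Omega\curl u_i=\frac{43}{3}\int_Sh\;x\times\nabla p_i+O(\delta\|h\|).$$
Each component of the operator $x\times\nabla$ is skew-adjoint on $L^2(S)$ and
preserves $\HH_3$. Hence
$$\sum_{i=1}^7\Big|\int_Sh\;x\times\nabla p_i\Big|^2
=\|x\times\nabla h_3\|^2=12\|h_3\|^2 .$$
Since $\int_\Omega1=1/3$, the average of the last term in (\ref{F}) is
\begin{equation}\label{rot}
\frac{39}{86}\Big\langle\Big|\int_\Omega\curl u_i\Big|^2\Big\rangle
=\frac{1118}{7}\|h_3\|^2+O\big(\delta\|h\|^2\big).
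\end{equation}

We add (\ref{direct}), twice (\ref{cross}), (\ref{self}) and (\ref{rot}). By
Proposition \ref{gain} and (\ref{low}),
\begin{equation}\label{total}
\begin{split}
\langle F_\Omega(u_i)\rangle
&\le\Big(\frac{3584}{3}+\frac{1118}{7}-1600+C\delta\Big)\|h\|^2\\
&=-\Big(\frac{5158}{21}-C\delta\Big)\|h\|^2 .
\end{split}
\end{equation}
On the other hand, $E_B(U_i)=0$ and (\ref{curl}) imply
$$\int_B|\sym\nabla U_i|^2=\frac{13}{86}\int_B|\curl U_i|^2
=\frac{13}{86}\cdot\Big(\frac{43}{3}\Big)^2\cdot\frac{12}{9}=\frac{1118}{27}.$$
As $\int_\Omega|\nabla W_i|^2=O(\delta^2)$, it follows that
\begin{equation}\label{den}
\Big\langle\int_\Omega|\sym\nabla u_i|^2\Big\rangle=\frac{1118}{27}+O(\delta).
\end{equation}
Applying (\ref{korn}) to each $u_i$ and using (\ref{FK}), we get
$$\Big(K(\Omega)-\frac{56}{13}\Big)
\Big\langle\int_\Omega|\sym\nabla u_i|^2\Big\rangle
\ge-\frac{43}{13}\langle F_\Omega(u_i)\rangle .$$
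Finally, $\frac{43}{13}\cdot\frac{5158}{21}\cdot\frac{27}{1118}>19.6$. Hence
(\ref{total}) and (\ref{den}) prove the following.

\begin{thm}\label{main}
There exists $\delta_0>0$ with the following property. Let $\Omega\subset\R^3$
be an open set which has the volume of the unit ball, has its barycenter at the
origin, and is star-shaped about the origin with radial function $1+h$. If
$|h|\le\delta_0$, then
\begin{equation}\label{est}
K(\Omega)\ge\frac{56}{13}+19\,\|h\|^2 ,
\end{equation}
where $\|h\|^2$ is the mean value of $h^2$ over the unit sphere. In particular,
$K(\Omega)=56/13$ only if $h=0$ almost everywhere.
\end{thm}

\begin{cor}\label{convex}
There exists $\delta_1>0$ such that every convex domain $\Omega\subset\R^3$
within Hausdorff distance $\delta_1$ of the unit ball satisfies
$K(\Omega)\ge56/13$. Equality holds only if $\Omega$ is a ball.
\end{cor}
\pf By convexity, $\Omega$ lies between the balls of radii $1-\delta_1$ and
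$1+\delta_1$ centered at the origin. Its barycenter is therefore $O(\delta_1)$,
and its volume differs from that of $B$ by $O(\delta_1)$. A translation and a
dilation do not change $K$. They bring $\Omega$ to the form required in Theorem
\ref{main}, with $h$ continuous and $|h|=O(\delta_1)$.\qed

\begin{rmk}
For the symmetric difference of $\Omega$ and $B$ one has
$|\Omega\triangle B|/|B|\le(3+O(\delta))\|h\|$. So, after decreasing
$\delta_0$, inequality (\ref{est}) gives
$$K(\Omega)\ge\frac{56}{13}+2\Big(\frac{|\Omega\triangle B|}{|B|}\Big)^2 .$$
The constants $19$ and $2$ are not claimed to be sharp.
\end{rmk}

\mysection{Optimality of the Exponent}\label{oe}
Consider, for small $|s|$, the diffeomorphism
$$\Phi_s(x)=(1+s\,x_1x_2x_3)\,x$$
of $B$ onto a smooth convex domain $\Omega_s$. This domain has tetrahedral
symmetry, so its barycenter is the origin. Its volume is $|B|+O(s^2)$. After
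the volume is normalized, its radial function $1+h$ satisfies
$c|s|\le\|h\|\le C|s|$.

Let $u\in H^1(\Omega_s,\R^3)$. The linear map
$A\mapsto\int_B\skw\nabla(A\Phi_s)$ on skew-symmetric matrices is invertible
for $s=0$, and hence for small $|s|$. After subtracting from $u$ a field $Ax$
with $A$ skew-symmetric, we may thus assume that $v=u\circ\Phi_s$ satisfies
$\int_B\curl v=0$. A change of variables gives
$$E_{\Omega_s}(u)=E_B(v)+s\,E'(v)+O(s^2)\int_B|\nabla v|^2 .$$
Here $E'(v)$ is the integral over $B$ of a quadratic form in $\nabla v$, whose
coefficients are homogeneous cubic polynomials in $x$.

Write $v=U_p+w$ as in Corollary \ref{gap}. Since $\nabla U_p$ is odd in $x$,
the integrand of $E'(U_p)$ is odd, and $E'(U_p)=0$. Consequently
\begin{eqnarray*}
E_{\Omega_s}(u)&\ge&c\,\|\nabla w\|^2_{L^2(B)}
-C|s|\,\|\nabla v\|_{L^2(B)}\|\nabla w\|_{L^2(B)}
-Cs^2\|\nabla v\|^2_{L^2(B)}\\
&\ge&-C's^2\int_{\Omega_s}|\nabla u|^2 .
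\end{eqnarray*}
By the definition of $Q$, this means that
$$(1-C''s^2)\int_{\Omega_s}|\nabla u|^2
\le\frac{56}{13}\int_{\Omega_s}|\sym\nabla u|^2 .$$
Combining this with Theorem \ref{main}, we arrive at

\begin{thm}
There exist $c,C>0$ such that, for all sufficiently small $|s|$,
$$c\,s^2\le K(\Omega_s)-\frac{56}{13}\le C\,s^2 .$$
Hence (\ref{est}) fails, even for smooth convex domains, if $19\,\|h\|^2$ is
replaced by $c'\|h\|^\kappa$ with any $c'>0$ and $\kappa<2$.
\end{thm}

\end{document}
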